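# Conditional no-jump dynamics of weakly interacting fermionic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For non-interacting fermions under imperfect monitoring, the evolution conditioned on no clicks follows a Riccati equation for the correlation matrix. We extend this description to interacting fermions. Suppose that every mode is damped at rate at least $\Gamma$, and that every detector misses at least a fraction $\varepsilon$ of the jumps. We prove that the expansion around the Riccati solution converges geometrically, uniformly in time and system size, when the local interaction strength is below a fixed constant times $\varepsilon^2\Gamma$. Hopping and pairing amplitudes are arbitrary. The expansion determines the no-jump probability, the waiting-time distributions and the conditional correlation functions. In the same regime, Gaussian initial conditions are forgotten at rate $\varepsilon\Gamma/8$, and the no-jump generator has a spectral gap at least this large. A four-site example shows that the scale $\varepsilon^2\Gamma$ is optimal.

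## I. Introduction

A monitored open system alternates between detector clicks and intervals of smooth evolution. These intervals determine the no-jump probability and the waiting-time distributions (WTDs) [1]. For quadratic fermionic chains with ideal detectors, the WTDs were obtained in Ref. [2]. Coppola, Karevski and Landi [3] then included imperfect detectors, pairing terms and bosons. They showed that a Gaussian state stays Gaussian and that its correlation matrix obeys a Riccati equation. Related Gaussian methods were developed in Ref. [4].

Interactions destroy this closure. The WTDs of interacting models have been studied through the spectrum of the no-jump generator [5] and through cluster and cumulant approximations [6]. The closest rigorous results that we know are the following.

- Aretz and Salmhofer [7] constructed a convergent Keldysh expansion for fermions with a non-Hermitian Hamiltonian. In dissipative cases it is not limited to short times. It contains no undetected jumps, and its radius depends on an $\ell^1$ decay constant of the free propagator.
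- Zhao, Marvian and Tong [8] controlled closed, weakly interacting dynamics up to a time set by the interaction strength.
- Facelli *et al.* [9] reached all times for unconditional dynamics with depolarizing noise, with a threshold set by the ratio of interaction to noise. Their error bound is in the normalized Frobenius norm, which averages over initial states.
- González-García *et al.* [10] showed that, under strong enough dephasing, the unconditional state stays a mixture of Gaussian states.

None of these covers conditioning with imperfect detectors. The difficulty is that the conditioning event typically has a probability exponentially small in volume and time, so norm estimates on the unnormalized state are lost upon normalization.

Here we extend the fermionic result of Ref. [3] to weak interactions. First, we prove that the Riccati solution is the leading term of a convergent series, with error bounds that hold at all times and for every Gaussian initial state. Second, the radius of convergence does not depend on the size or on the quadratic Hamiltonian. Third, we obtain a unique conditional steady state and a size-independent gap. Fourth, the dependence of both the radius and the rate on the detector efficiency is optimal up to constants.

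Sec. II sets up the model and Sec. III states the theorem. In Sec. IV we construct a class of non-Gaussian states that the no-jump evolution preserves. Sec. V gives the example that establishes optimality, and Sec. VI discusses limitations. The remaining proofs are in the appendices.

## II. General framework

Consider $L$ fermionic modes, with Majorana operators $Y_j=c_j^\dagger+c_j$ and $Y_{L+j}=i(c_j^\dagger-c_j)$. For $S\subseteq\{1,\dots,2L\}$, let $Y_S$ be the product of the $Y_j$ with $j\in S$, in increasing order. All states commute with the fermion parity. The Hamiltonian is $H=H_0+V$, where

$$
H_0=\tfrac14\,Y\cdot\mathcal T Y,\qquad V=\sum_{|S|=4}v_SY_S,\qquad u=\max_j\sum_{S\ni j}|v_S| . \tag{II.1}
$$

The matrix $\mathcal T$ is Hermitian and antisymmetric, and the $v_S$ are real. We call $u$ the interaction strength. No geometry is assumed.

The jump operators $L_k=l_k\cdot Y$, with $l_k\in\mathbb C^{2L}$, are detected with efficiencies $\Lambda_k$. The no-jump generator is

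$$
\mathcal L_0(\rho)=-i[H,\rho]+\sum_k\Big[(1-\Lambda_k)L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big]. \tag{II.2}
$$

All coefficients may depend continuously on time. If $\tilde\rho(t)$ is the state evolved with $\mathcal L_0$, we set

$$
P_{\rm no}=\operatorname{tr}\tilde\rho,\qquad \langle O\rangle_{\rm no}=\frac{\operatorname{tr}(O\tilde\rho)}{P_{\rm no}},\qquad (\Theta_{\rm no})_{ij}=\tfrac12\langle[Y_i,Y_j]\rangle_{\rm no}.
$$

Define $\Upsilon_k=l_kl_k^\dagger$, $\Upsilon=\sum_k\Upsilon_k$ and $\Phi=\sum_k\Lambda_k\Upsilon_k$. Superscripts $s$ and $a$ denote symmetric and antisymmetric parts. For any Hamiltonian, the no-jump probability and the WTD of channel $k$ satisfy [3]

$$
\frac{d}{dt}\ln P_{\rm no}=-\operatorname{tr}\Phi(1+\Theta_{\rm no}),\qquad W_k=\Lambda_kP_{\rm no}\operatorname{tr}\Upsilon_k(1+\Theta_{\rm no}). \tag{II.3}
$$

For $V=0$ and a Gaussian initial state, $\Theta_{\rm no}$ solves the Riccati equation of Ref. [3]. We write it as

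$$
\dot\Theta=A^{\rm T}\Theta+\Theta A-B+\Theta C\Theta, \tag{II.4}
$$

$$
A=i\mathcal T-2(\Upsilon^s-\Phi^s),\qquad B=4\Upsilon^a-2\Phi^a,\qquad C=2\Phi^a. \tag{II.5}
$$

We assume that there are $\varepsilon\in(0,1]$ and $\Gamma>0$ such that, at all times,

$$
0\le\Lambda_k\le1-\varepsilon,\qquad \Upsilon^s\ge\Gamma/4 . \tag{II.6}
$$

For on-site gain and loss with rates $\Gamma_j^\pm$, the second condition reads $\Gamma_j^++\Gamma_j^-\ge\Gamma$. The baths can therefore have any temperature, and pure loss is allowed.

## III. No-jump dynamics with interactions

To organize the expansion, replace $V$ by $gV$ in the commutator of Eq. (II.2). The physical model has $g=1$, but we allow complex $g$. Define

$$
u_*=5\times10^{-9}\,\varepsilon^2\Gamma,\qquad \kappa=\varepsilon\Gamma/8,\qquad \alpha=u/u_* . \tag{III.1}
$$

Matrix norms are operator norms, and $|S|$ is even below.

**Theorem 1.** *Assume Eq. (II.6) and $u<u_*$, and let the initial state be Gaussian. The following holds for every $L$, every $H_0$ and every $t\ge0$.*

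*(a) For $|g|u\le u_*$, the function $P_{\rm no}(t)$ has no zeros, and*

$$
\|\Theta_{\rm no}(t)\|\le\tfrac43,\qquad |\langle Y_S\rangle_{\rm no}(t)|\le7^{|S|/2}.
$$

*(b) Let $X^{[m]}$ be the sum of the Taylor terms of $X$ of order less than $m\ge1$ in $g$, and let $e_m=\alpha^m/(1-\alpha)$. At $g=1$,*

$$
\begin{aligned}
\|\Theta_{\rm no}-\Theta_{\rm no}^{[m]}\|&\le\tfrac43e_m,\\
|\langle Y_S\rangle_{\rm no}-\langle Y_S\rangle_{\rm no}^{[m]}|&\le7^{|S|/2}e_m,\\
|\ln P_{\rm no}-(\ln P_{\rm no})^{[m]}|&\le\tfrac43e_m\int_0^t\operatorname{tr}\Phi\,dt',\\
|W_k/P_{\rm no}-(W_k/P_{\rm no})^{[m]}|&\le\tfrac43e_m\,\Lambda_k\operatorname{tr}\Upsilon_k .
\end{aligned}\tag{III.2}
$$

*For $m=1$, the approximation is the solution of Eq. (II.4) together with Wick's theorem.*

*(c) At $g=1$, the evolutions of any two Gaussian initial states satisfy*

$$
\|\Theta_{\rm no}-\Theta'_{\rm no}\|\le\tfrac83e^{-\kappa t},\qquad |\langle Y_S\rangle_{\rm no}-\langle Y_S\rangle'_{\rm no}|\le2\cdot7^{|S|/2}e^{-\kappa t}. \tag{III.3}
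$$

*(d) Let $g=1$ and let $\mathcal L_0$ be time independent. The conditional state converges, with the bounds (III.3), to a limit that is the same for all Gaussian initial states. Let $\Theta^\infty$ be its correlation matrix and $\beta^\infty=\operatorname{tr}\Phi(1+\Theta^\infty)$. Then*

$$
|\ln P_{\rm no}(t)+\beta^\infty t|\le\frac{8\operatorname{tr}\Phi}{3\kappa}.
$$

*On even operators, $-\beta^\infty$ is a simple eigenvalue of $\mathcal L_0$, and every other eigenvalue has real part at most $-\beta^\infty-\kappa$.*

As an illustration, take a chain with $V=U\sum_j(n_j-\frac12)(n_{j+1}-\frac12)$. Then $u\le|U|/2$, and the theorem applies for $|U|<10^{-8}\varepsilon^2\Gamma$, however large the hopping is.

The error in $\ln P_{\rm no}$ is proportional to the total monitoring rate, so it does not grow with $L$ when only a fixed set of channels is monitored. The case $\Lambda_k=0$ gives the unconditional dynamics. Finally, replacing $\Lambda_k$ by $(1-z)\Lambda_k$ turns $P_{\rm no}$ into the generating function of the number of clicks, which is therefore covered for $0\le z\le1$.

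## IV. Riccati flow for non-Gaussian states

We attach to a non-Gaussian state a whole family of correlation matrices, and we show that the evolution keeps all of them bounded.

Several tools are borrowed. We use the Grassmann description of fermionic operators [11,12], and Gaussian test operators labelled by antisymmetric matrices, as in Ref. [13]. Invariant classes of zero-free polynomials come from Lee–Yang theory [14–17], and the passage from a zero-free disc to a truncated series is standard [18]. The first-contact argument is in the spirit of Jack's lemma [19]. Deriving exponential decay from analyticity in an auxiliary parameter is an idea found in Ref. [20]. The class (IV.3) and the estimate (IV.8) are, to our knowledge, new.

### A. Generating function

Let $\theta_1,\dots,\theta_{2L}$ be Grassmann variables, with left derivatives $\partial_j$. We identify even operators with even polynomials through $Y_S\leftrightarrow\theta_S$. An unnormalized state becomes the linear functional $\omega(\theta_S)=\operatorname{tr}(\tilde\rho Y_S)$. For an operator $K$ on even polynomials, $\omega K$ denotes the functional $P\mapsto\omega(KP)$.

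Put $a_j=\theta_j+\partial_j$ and $b_j=\theta_j-\partial_j$. Appendix A shows that the no-jump evolution is $\dot\omega=\omega(G+g\mathcal V)$, with

$$
G=\theta\cdot A\partial+\tfrac12\theta\cdot C\theta+\tfrac12\partial\cdot B\partial-\operatorname{tr}\Phi,\qquad \mathcal V=i\sum_Sv_S(a_S-b_S). \tag{IV.1}
$$

We also use the degree operators $\mathcal N_S=\sum_{j\in S}\theta_j\partial_j$ and $\mathcal N=\sum_j\theta_j\partial_j$.

For a complex antisymmetric matrix $\Xi$, let $E_\Xi=\exp(\frac12\theta\cdot\Xi\theta)$. Define

$$
Z(\Xi)=\omega(E_\Xi),\qquad F_{ij}(\Xi)=\frac{\omega(\theta_i\theta_jE_\Xi)}{Z(\Xi)},\qquad \Theta(\Xi)=F(1+\Xi F)^{-1}. \tag{IV.2}
$$

The matrix $F$ is the gradient of $\ln Z$. At the origin, $Z(0)=P_{\rm no}$ and $\Theta(0)=\Theta_{\rm no}$.

The Gaussian functional with antisymmetric matrix $\Theta$ is $\omega_\Theta(\theta_S)=\operatorname{Pf}\Theta_S$. It has $Z^2=\det(1-\Xi\Theta)$ [11], and hence $F=\Theta(1-\Xi\Theta)^{-1}$. So $\Theta(\Xi)$ is constant for a Gaussian state. In general, $\Theta(\Xi)$ labels the Gaussian functional that has the same logarithmic gradient as $\omega$ at $\Xi$.

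Fix

$$
\delta=\varepsilon/4,\qquad r=1-2\delta,\qquad R=1/(1-\delta).
$$

Note that $r\ge\frac12$, $1<R\le\frac43$ and $rR<1$. Let $\mathcal K$ be the set of functionals such that, whenever $\|\Xi\|\le r$,

$$
Z(\Xi)\ne0\qquad\text{and}\qquad \|Fh\|\le R\,\|(1+\Xi F)h\|\quad\text{for all }h\in\mathbb C^{2L}. \tag{IV.3}
$$

The inequality says that $1+\Xi F$ is invertible and $\|\Theta(\Xi)\|\le R$. Since $1+\Xi F=(1-\Xi\Theta)^{-1}$, it implies

$$
\|F\|\le1/\delta,\qquad \|1+\Xi F\|\le1/\delta. \tag{IV.4}
$$

Let $\mathcal K^\circ\subset\mathcal K$ be the subset on which $\|\Theta(\Xi)\|<R$ throughout the ball $\|\Xi\|\le r$. It is open, by compactness of the ball. It contains every Gaussian state, because a physical correlation matrix has norm at most $1$.

### B. Quadratic generators

Let $Q=\theta\cdot A\partial+\frac12\theta\cdot C\theta+\frac12\partial\cdot B\partial+\text{const}$, for any complex $A$ and any antisymmetric $B$ and $C$. Define

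$$
\mathcal D_\varrho[Q](x,y)=\operatorname{Re}\big[\varrho\,x^\dagger Ax+\varrho\,y^\dagger A^{\rm T}y+x^\dagger Cy-\varrho^2y^\dagger Bx\big]. \tag{IV.5}
$$

We call $Q$ *inward* if $\mathcal D_\varrho[Q](x,y)\le0$ for all vectors $x,y$, both for $\varrho=r$ and for $\varrho=1/R$. For example, $-s\mathcal N_S$ is inward whenever $\operatorname{Re}s\ge0$.

**Lemma 1.** *Under Eq. (II.6), $G+\kappa\mathcal N$ is inward.*

**Lemma 2.** *Let $dK_\tau/d\tau=K_\tau Q_\tau$ and $K_0=1$, with $Q_\tau$ inward and continuous in $\tau$. If $\omega\in\mathcal K$, then $\omega K_\tau\in\mathcal K$ for all $\tau\ge0$.*

The proofs are in Appendices A and B. Together, the lemmas say that the free evolution preserves $\mathcal K$ with a damping term $-\kappa\mathcal N$ to spare. We use this spare damping to absorb the interaction.

### C. Interacting generators

Suppose that $\omega\in\mathcal K$ touches the bound (IV.3). That is, for some $\|\Xi\|\le r$, the matrix $\Theta=\Theta(\Xi)$ has unit singular vectors with

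$$
\Theta y=Rx,\qquad \Theta^\dagger x=Ry .
$$

For an operator $K$ on even polynomials, define

$$
\begin{aligned}
w(K)&=\omega(KE_\Xi)/Z,\\
(\Delta_KF)_{ij}&=\omega(K\theta_i\theta_jE_\Xi)/Z-w(K)F_{ij},\\
q(K)&=-x^\dagger(1-\Theta\Xi)\,\Delta_KF\,(1-\Xi\Theta)y .
\end{aligned}\tag{IV.6}
$$

All three are linear in $K$. If $\dot\omega=\omega K$, then $\dot F=\Delta_KF$ and $\dot\Theta=(1-\Theta\Xi)\dot F(1-\Xi\Theta)$ at fixed $\Xi$. Therefore

$$
\frac{d}{dt}\,x^\dagger\Theta(\Xi)y=-q(K). \tag{IV.7}
$$

Thus $\operatorname{Re}q(K)$ is the speed at which $K$ pushes $\omega$ back into the class.

**Lemma 3.** *At such a contact point, the following holds.*

*(i) $\operatorname{Re}q(Q)\ge0$ for every inward $Q$.*

*(ii) The numbers $\nu_j=\operatorname{Re}q(-\theta_j\partial_j)$ are nonnegative, and $q(-\mathcal N)=\sum_j\nu_j\ge2R$.*

*(iii) For every $S$ with $|S|=4$,*

$$
|q(a_S)|,\ |q(b_S)|\le\frac{5\times10^6}{\varepsilon}\sum_{j\in S}\nu_j. \tag{IV.8}
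$$

The proof is in Appendix C. Part (iii) is the key step: it bounds each interaction term by the damping on its own four Majorana modes. The sum over terms then involves only $u$, and no spatial decay of a propagator is needed.

The next statement includes an auxiliary complex damping $\zeta$, which we use in Appendix D to obtain the relaxation rate.

**Proposition 4.** *Let $|g|u\le u_*$ and $\operatorname{Re}\zeta\ge-\kappa/2$. The evolution*

$$
\dot\omega=\omega(G+g\mathcal V-\zeta\mathcal N) \tag{IV.9}
$$

*maps $\mathcal K^\circ$ into itself.*

*Proof.* Suppose not, and let $t_*>0$ be the first time at which $\omega_t\notin\mathcal K^\circ$.

For $t<t_*$, Eq. (IV.4) bounds the ratios $|Z(\Xi)/Z(\Xi')|$ on the ball, uniformly in $t$. Hence, at $t_*$, the polynomial $Z$ vanishes either nowhere or everywhere on the ball. The second case would give $\omega_{t_*}=0$, which is impossible for an invertible linear evolution. By continuity, $\omega_{t_*}\in\mathcal K$.

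Since $\omega_{t_*}\notin\mathcal K^\circ$, it has a contact point $(\Xi,x,y)$. The function $\operatorname{Re}x^\dagger\Theta_t(\Xi)y$ is smaller than $R$ before $t_*$ and equals $R$ at $t_*$. Its derivative at $t_*$ is therefore nonnegative.

On the other hand, write the generator as

$$
(G+\kappa\mathcal N)-(\kappa+\zeta)\mathcal N+g\mathcal V .
$$

Lemmas 1 and 3 give

$$
\operatorname{Re}q(G+g\mathcal V-\zeta\mathcal N)\ge\Big(\frac\kappa2-\frac{10^7|g|u}{\varepsilon}\Big)\sum_j\nu_j\ge\Big(\frac1{16}-\frac1{20}\Big)\varepsilon\Gamma\cdot2R>0 .
$$

By Eq. (IV.7), the derivative is negative. This is a contradiction. ∎

Appendix D deduces Theorem 1 from Proposition 4.

## V. Example: four sites with particle loss

We now show that the scale $\varepsilon^2\Gamma$ cannot be improved. Take $L=4$, $H_0=0$ and

$$
V=v\,(c_1c_2c_3c_4+\text{h.c.}).
$$

This is a sum of eight Majorana monomials with coefficients $\pm v/8$, and $u=|v|/2$. Each site loses particles at rate $\Gamma=1$, and each detector has efficiency $1-\varepsilon$. The system starts in the fully occupied state $|4\rangle$, which is Gaussian.

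The interaction couples only $|4\rangle$ and the vacuum $|0\rangle$, and we choose phases so that $\langle0|V|4\rangle=v$. Let $p_n$ be the unnormalized weight of the $n$-particle sector, and let $\sigma=(\tilde\rho_{40}-\tilde\rho_{04})/2i$. Eq. (II.2) gives the closed system

$$
\begin{aligned}
\dot p_4&=-4p_4-2v\sigma,& \dot\sigma&=-2\sigma+v(p_4-p_0),\\
\dot p_0&=\varepsilon p_1+2v\sigma,& \dot p_n&=-np_n+\varepsilon(n+1)p_{n+1}\quad(n=1,2,3).
\end{aligned}\tag{V.1}
$$

A complex $g$ amounts to a complex $v$ in these equations. Set $v=\mu\varepsilon^2$ and $t=\ln(1/\varepsilon)$, and let $\varepsilon\to0$ with $\mu$ in a bounded subset of $\mathbb C$.

The propagator at $v=0$ is uniformly bounded. The Dyson terms beyond second order therefore contribute $O(|vt|^3)=o(\varepsilon^4)$. The remaining terms are as follows.

- At order zero, $p_n(s)=\binom4ne^{-ns}[\varepsilon(1-e^{-s})]^{4-n}$. At $s=t$ this equals $\binom4n\varepsilon^4(1+o(1))$.
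- At first order only $\sigma$ changes, and $\sigma(s)=v\,[\frac12(e^{-2s}-e^{-4s})+O(\varepsilon^4)]$.
- At second order, $p_4(s)$ changes by $v^2O(e^{-2s}+\varepsilon^4)$, and $p_1,p_2,p_3$ change by $O(\varepsilon|v|^2)$. At time $t$, the weight $p_0$ changes by $v^2(\frac14+o(1))$.

Summing these contributions, we find

$$
\frac{P_{\rm no}(t)}{\varepsilon^4}\to16+\frac{\mu^2}{4},\qquad\text{and, for real }\mu,\qquad \langle c_j^\dagger c_j\rangle_{\rm no}(t)\to\frac{32}{64+\mu^2}. \tag{V.2}
$$

The first limit is locally uniform in $\mu$ and vanishes at $\mu=\pm8i$. By Hurwitz's theorem, $P_{\rm no}(t)$ has a zero at $|g|u=(4+o(1))\varepsilon^2\Gamma$. Hence Theorem 1(a) fails for any threshold $u_*=c\,\varepsilon^2\Gamma$ with $c>4$, once $\varepsilon$ is small.

The failure is also visible for real couplings. At $u=4\varepsilon^2\Gamma$ the conditional density tends to $1/4$, whereas the Riccati equation predicts $1/2$. The reason is that the system can empty without a click in two ways. It can emit four undetected particles, with probability about $\varepsilon^4$, or use the interaction once, with probability about $(v/2\Gamma)^2$.

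The rate $\kappa$ is also optimal up to a constant. Take $V=0$, $\Gamma_j^\pm=\Gamma/2$ and all efficiencies equal to $1-\varepsilon$. Then $B=C=0$ in Eq. (II.4), and $\|\Theta-\Theta'\|$ decays exactly as $e^{-\varepsilon\Gamma t}=e^{-8\kappa t}$.

## VI. Discussion and conclusion

We have shown that the Riccati description of no-jump dynamics is stable under weak interactions, at all times and sizes. The relevant small parameter is $u/(\varepsilon^2\Gamma)$, and the quadratic Hamiltonian does not enter it. For constant rates and fixed $\alpha<1$, Eq. (III.2) gives $P_{\rm no}$ to a prescribed relative accuracy at an order that grows only logarithmically with $t\operatorname{tr}\Phi$.

The result has limits. The constant in $u_*$ is very small and was not optimized. Sec. V only places the best constant between $5\times10^{-9}$ and $4$, and for depolarizing noise the threshold of Ref. [9] is numerically much larger. We also require damping on every mode and imperfect detection in every channel. This excludes the perfectly monitored injection channels used in the chain examples of Ref. [3], as well as purely boundary-driven chains.

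Bosonic chains remain open. So does conditioning on an arbitrary record with many clicks, because a click need not preserve the class $\mathcal K$.

## Appendix A. Quadratic generator and proof of Lemma 1

Under $Y_S\leftrightarrow\theta_S$, left multiplication by $Y_j$ acts as $a_j$. Right multiplication acts as $b_j$ on even polynomials and as $-b_j$ on odd ones. Both rules are checked directly on monomials.

For an even operator $O$, it follows that

$$
[Y_S,O]\leftrightarrow(a_S-b_S)O\quad(|S|=4),\qquad i[H_0,O]\leftrightarrow(\theta\cdot i\mathcal T\partial)\,O .
$$

For channel $k$, the map $O\mapsto L_k^\dagger OL_k$ becomes

$$
\sum_{ij}(\Upsilon_k)_{ij}a_jb_i=\operatorname{tr}\Upsilon_k-\theta\cdot\Upsilon_k^a\theta-2\theta\cdot\Upsilon_k^s\partial+\partial\cdot\Upsilon_k^a\partial .
$$

The map $O\mapsto-\frac12\{L_k^\dagger L_k,O\}$ becomes

$$
-\tfrac12\sum_{ij}(\Upsilon_k)_{ij}(a_ja_i-b_ib_j)=-\operatorname{tr}\Upsilon_k+\theta\cdot\Upsilon_k^a\theta+\partial\cdot\Upsilon_k^a\partial .
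$$

Adding these with the weights of Eq. (II.2) gives Eq. (IV.1), with the matrices (II.5).

To prove Lemma 1, let $d_k=x^\dagger\Upsilon_k^sx+y^\dagger\Upsilon_k^sy$. The matrices $\Upsilon_k^s\pm\Upsilon_k^a$ equal $\Upsilon_k$ and $\Upsilon_k^{\rm T}$, so both are positive semidefinite. The Cauchy–Schwarz inequality then gives $|x^\dagger\Upsilon_k^ay|\le d_k/2$.

The Hamiltonian drops out of Eq. (IV.5), because $i\mathcal T$ is anti-Hermitian. Therefore

$$
\mathcal D_\varrho[G]\le-\sum_k\Big[2\varrho(1-\Lambda_k)-\big|\Lambda_k-\varrho^2(2-\Lambda_k)\big|\Big]d_k . \tag{A.1}
$$

The square bracket is the smaller of the two numbers

$$
(1-\varrho)\big[2\varrho+\Lambda_k(1-\varrho)\big],\qquad (1+\varrho)\big[\varrho(2-\Lambda_k)-\Lambda_k\big].
$$

For $1-\varepsilon/2\le\varrho\le1$, we have $\varrho(2-\Lambda_k)-\Lambda_k\ge\varepsilon\ge2(1-\varrho)$. Hence both numbers are at least $2\varrho(1-\varrho)$.

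The two values $\varrho=r$ and $\varrho=1/R$ lie in this range and satisfy $1-\varrho\ge\varepsilon/4$. With $\Upsilon^s\ge\Gamma/4$, we obtain

$$
\mathcal D_\varrho[G]\le-\varrho\kappa(\|x\|^2+\|y\|^2)=-\mathcal D_\varrho[\kappa\mathcal N].\qquad∎
$$

## Appendix B. Quadratic flows and proof of Lemma 2

Since $\partial_jE_\Xi=(\Xi\theta)_jE_\Xi$, a quadratic operator acts as

$$
QE_\Xi=\big[\tfrac12\theta\cdot\mathcal R(\Xi)\theta+\text{scalar}\big]E_\Xi,\qquad \mathcal R(\Xi)=A\Xi+\Xi A^{\rm T}+C-\Xi B\Xi . \tag{B.1}
$$

Quadratic flows therefore move $\Xi$ along the vector field $\mathcal R$, up to a nonzero scalar factor in $E_\Xi$.

Let $\|\Xi\|=r$, and let $x,y$ be unit vectors with $\Xi y=rx$ and $\Xi^\dagger x=ry$. Then

$$
\operatorname{Re}x^\dagger\mathcal R(\Xi)y=\mathcal D_r[Q](x,y)\le0 .
$$

The maximum of the left-hand side over all such pairs is the directional derivative of the operator norm. So $\mathcal R$ lies in the tangent cone of the ball. Nagumo's theorem [21] states that a locally Lipschitz field lying in the tangent cone of a closed convex set leaves that set invariant. It applies to time-dependent fields as well, and gives

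$$
K_\tau E_\Xi=c(\Xi)\,E_{\Xi'(\Xi)},\qquad c(\Xi)\neq0,\qquad \|\Xi'\|\le r. \tag{B.2}
$$

Here $c$ and $\Xi'$ are holomorphic near the ball $\|\Xi\|\le r$.

Next, use the bilinear form in which the $\theta_S$ are orthonormal. Then $\omega_\Theta=\langle E_\Theta,\cdot\rangle$ and $\theta_j^{\rm T}=\partial_j$. Transposing $Q$ replaces $(A,B,C)$ by $(A^{\rm T},-C,-B)$, which turns $\mathcal R$ into the right-hand side of Eq. (II.4). This rederives the Riccati equation.

On the sphere $\|\Theta\|=R$, the same calculation gives $\operatorname{Re}x^\dagger\dot\Theta y=R^2\,\mathcal D_{1/R}[Q](y,x)\le0$. Thus, for $\|\Theta\|\le R$,

$$
\omega_\Theta K_\tau=c'\,\omega_{\Theta'},\qquad c'\ne0,\qquad \|\Theta'\|\le R. \tag{B.3}
$$

Now let $\omega\in\mathcal K$. By Eq. (B.2), the generating function of $\omega K_\tau$ is $c(\Xi)Z(\Xi')$, which does not vanish on the ball.

Fix $\Xi$, and let $\Theta$ be the matrix that Eq. (IV.2) assigns to $\omega$ at $\Xi'(\Xi)$. The functionals $\omega$ and $\omega_\Theta$ have the same logarithmic gradient at $\Xi'$. By the chain rule, $\omega K_\tau$ and $\omega_\Theta K_\tau$ have the same logarithmic gradient at $\Xi$. The matrix assigned to $\omega K_\tau$ at $\Xi$ is therefore the matrix $\Theta'$ of Eq. (B.3), whose norm is at most $R$. ∎

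## Appendix C. Local bound on the interaction and proof of Lemma 3

**Supporting inequality.** We first show that

$$
\omega K\in\mathcal K\quad\Longrightarrow\quad w(K)\ne0\ \text{ and }\ \operatorname{Re}\frac{q(K)}{w(K)}\ge0. \tag{C.1}
$$

That $w(K)\neq0$ is part of Eq. (IV.3). Let $F'$ be the logarithmic gradient of $\omega K$ at $\Xi$, so that $\Delta_KF=w(K)(F'-F)$. Put $h=(1-\Xi\Theta)y$, which gives $Fh=Rx$ and $h+\Xi Fh=y$.

The function $\psi(\xi)=\|\xi\|^2-R^2\|h+\Xi\xi\|^2$ is convex, because $R\|\Xi\|<1$. It satisfies $\psi(Fh)=0$ and, by Eq. (IV.3), $\psi(F'h)\le0$. Its gradient at $Fh$ is $2R(x-R\,\Xi^\dagger y)$. Convexity therefore gives

$$
\operatorname{Re}\,(x-R\,\Xi^\dagger y)^\dagger(F'-F)h\le0 .
$$

Since $(x-R\,\Xi^\dagger y)^\dagger=x^\dagger(1-\Theta\Xi)$, this is Eq. (C.1).

**Parts (i) and (ii).** Apply Lemma 2 and Eq. (C.1) to $K=e^{\tau Q}$, and differentiate at $\tau=0$. This proves (i), since $q(1)=0$ and $w(1)=1$.

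The operators $-\theta_j\partial_j$ and $\pm i\mathcal N$ are inward. Hence $\nu_j\ge0$ and $q(\mathcal N)$ is real. Under $e^{-\tau\mathcal N}$, the matrix $\Theta(\Xi)$ becomes $e^{-2\tau}\Theta(e^{-2\tau}\Xi)$, whose norm is at most $e^{-2\tau}R$. Eq. (IV.7) then gives $q(-\mathcal N)\ge2R$.

**Part (iii).** We recover the quartic operator from a family of quadratic flows that preserve $\mathcal K$.

Relabel the modes so that $S=\{1,2,3,4\}$, and write $\nu_S=\sum_{j\in S}\nu_j$. Let $(X_1,X_2)$ be either $(a_1a_2,a_3a_4)$ or $(b_1b_2,b_3b_4)$. In both cases $X_1$ and $X_2$ commute. Define

$$
K(s,z)=e^{z_1X_1+z_2X_2}\,e^{-s\mathcal N_S},\qquad \eta=\delta/24=\varepsilon/96,\qquad s_j=-\ln(1-j\eta),
$$

for $j=1,\dots,5$. Since $\eta\le1/96$, we have $\eta\le s_j\le1.06\,j\eta$.

*Step 1: $\omega K(s_j,z)\in\mathcal K$ when $|z_1|,|z_2|\le\eta/4$.*

The path $K_\tau=K(\tau s_j,\tau z)$, with $0\le\tau\le1$, has generator

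$$
Q_\tau=-s_j\mathcal N_S+e^{\tau s_j\mathcal N_S}(z_1X_1+z_2X_2)e^{-\tau s_j\mathcal N_S}.
$$

The conjugation sends $\theta\to\lambda\theta$ and $\partial\to\lambda^{-1}\partial$, where $\lambda=e^{\tau s_j}$ and $1\le\lambda^2\le2$.

Let $\Pi$ be the projector onto the coordinates in $S$. Let $M$ be the antisymmetric matrix whose only nonzero entries above the diagonal are $M_{12}=z_1$ and $M_{34}=z_2$. Then $Q_\tau$ has

$$
A=-s_j\Pi\pm M,\qquad C=\lambda^2M,\qquad B=\lambda^{-2}M .
$$

For $\frac12\le\varrho\le1$, it follows that

$$
\mathcal D_\varrho[Q_\tau]\le\big[-\varrho s_j+(\varrho+\tfrac32)\|M\|\big]\big(\|\Pi x\|^2+\|\Pi y\|^2\big)\le0,
$$

where $x,y$ are arbitrary vectors. The last inequality uses $\varrho+\frac32\le4\varrho$ and $\|M\|\le\eta/4$. Lemma 2 now gives the claim, along the whole path.

*Step 2: a bound on $p(s,z)=q(K(s,z))/w(K(s,z))$.*

By Lemma 2 and Eq. (C.1), $p(s,0)$ is holomorphic near the half-plane $\operatorname{Re}s\ge0$ and has nonnegative real part on it. Moreover, $p(0,0)=0$ and $\operatorname{Re}\partial_sp(0,0)=\nu_S$.

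Unless $p(\cdot,0)$ vanishes identically, the Schwarz–Pick lemma gives, for $s,s'>0$,

$$
\frac{\operatorname{Re}p(s,0)\,\operatorname{Re}p(s',0)}{|p(s,0)+\overline{p(s',0)}|^2}\ge\frac{ss'}{(s+s')^2}.
$$

Divide by $s'$ and let $s'\to0$. This yields Julia's inequality $|p(s,0)|^2\le s\,\nu_S\operatorname{Re}p(s,0)$. In either case, $|p(s,0)|\le s\nu_S$.

By Step 1, $p(s_j,\cdot)$ has nonnegative real part on the polydisc $|z_i|\le\eta/4$. A holomorphic function $f$ on the unit disc with $\operatorname{Re}f\ge0$ satisfies $|f(\frac12)|\le3|f(0)|$, by the Borel–Carathéodory inequality. Applying this along complex lines through $z=0$ gives

$$
|p(s_j,z)|\le3s_j\nu_S\qquad\text{for }|z_i|\le\eta/8. \tag{C.2}
$$

*Step 3: a bound on $w$.*

For any functional in $\mathcal K$, consider the normalized expectations of $\theta_i\theta_l$, $\theta_i\partial_l$ and $\partial_i\partial_l$ acting on $E_\Xi$. Up to signs, they are entries of $F$, $F\Xi$ and $(1+\Xi F)\Xi$, respectively. By Eq. (IV.4), each has modulus at most $1/\delta$.

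For $|z_i|\le\eta/8$, the moduli of the coefficients of these monomials in $Q_\tau$ sum to at most

$$
4s_j+\tfrac\eta4(\lambda^2+2+\lambda^{-2})\le21.2\,\eta+1.25\,\eta<\delta .
$$

The derivative $\frac{d}{d\tau}\ln w(K_\tau)$ is the normalized expectation of $Q_\tau$ in $\omega K_\tau\in\mathcal K$. Its modulus is thus at most $1$, and

$$
|w(K(s_j,z))|\le e. \tag{C.3}
$$

*Step 4: extraction of the quartic term.*

The coefficient of $z_1z_2$ in $K(s_j,z)$ is $X_1X_2(1-j\eta)^{\mathcal N_S}$. Eqs. (C.2) and (C.3), with Cauchy's estimate on $|z_i|=\eta/8$, give

$$
\big|q\big(X_1X_2(1-j\eta)^{\mathcal N_S}\big)\big|\le3e\,s_j\nu_S\,\frac{64}{\eta^2}.
$$

The spectrum of $\mathcal N_S$ lies in $\{0,\dots,4\}$, and the fifth finite difference of a polynomial of degree at most four vanishes. Therefore

$$
1=\sum_{j=1}^5(-1)^{j-1}\binom5j(1-j\eta)^{\mathcal N_S}.
$$

Using the linearity of $q$ and $\sum_jj\binom5j=80$, we conclude that

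$$
|q(X_1X_2)|\le\frac{3e\cdot1.06\cdot64\cdot80}{\eta}\,\nu_S\le\frac{5\times10^6}{\varepsilon}\,\nu_S .\qquad∎
$$

## Appendix D. Proof of Theorem 1

**Part (a).** Gaussian states belong to $\mathcal K^\circ$, so Proposition 4 applies with $\zeta=0$. Evaluating at $\Xi=0$ gives $P_{\rm no}\ne0$ and $\|\Theta_{\rm no}\|<R\le\frac43$.

For $|S|=2n$, split $S$ into consecutive pairs. Let $\Xi$ have the entries $z_1,\dots,z_n$ on these pairs, and no other entries above the diagonal. Then $\|\Xi\|=\max_i|z_i|$, and $\langle Y_S\rangle_{\rm no}$ is the coefficient of $z_1\cdots z_n$ in $Z(\Xi)/Z(0)$.

For $\|\Xi\|\le\frac14$ we have $\|F\|\le R/(1-R/4)\le2$. Thus $|Z(\Xi)/Z(0)|\le e^{n/2}$ for $|z_i|\le\frac14$. Cauchy's estimate gives

$$
|\langle Y_S\rangle_{\rm no}|\le(4\sqrt e)^n\le7^n .
$$

This bound holds for every functional in $\mathcal K$.

**Part (b).** The unnormalized state is an entire function of $g$. By (a), the normalized expectations are holomorphic and bounded on the disc $|g|\le1/\alpha$. Their Taylor coefficients of order $m$ are therefore bounded by $\frac43\alpha^m$ for $\Theta_{\rm no}$, and by $7^{|S|/2}\alpha^m$ for $\langle Y_S\rangle_{\rm no}$.

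Summing the geometric tails gives the first two lines of Eq. (III.2). The other two follow from Eq. (II.3), because $|\operatorname{tr}\Phi X|\le\|X\|\operatorname{tr}\Phi$, and likewise for $\Upsilon_k$. The statement about $m=1$ follows from Eq. (B.3).

**Part (c).** We prove the bound for any two initial functionals $\omega,\omega'\in\mathcal K^\circ$. Evolve both with Eq. (IV.9), at $g=1$.

Let $P$ be either $\theta_S$, or $(\bar x\cdot\theta)(y\cdot\theta)$ with unit vectors $x,y$. Set $D=7^{|S|/2}$ in the first case and $D=\frac43$ in the second. For fixed $t$, define

$$
f(\zeta)=\frac{\omega_t(P)}{\omega_t(1)}-\frac{\omega'_t(P)}{\omega'_t(1)}=\frac{\omega_t(P)\,\omega_t'(1)-\omega_t(1)\,\omega_t'(P)}{\omega_t(1)\,\omega'_t(1)} .
$$

By Proposition 4 and the bounds in (a), $f$ is holomorphic and $|f|\le2D$ on the half-plane $\operatorname{Re}\zeta\ge-\kappa/2$.

We next show that $f$ decays with $\operatorname{Re}\zeta$. Both $\mathcal N$ and $\mathcal V$ annihilate the constant polynomial, so $\omega_t(1)$ still obeys Eq. (II.3). Hence $|\frac{d}{dt}\ln\omega_t(1)|\le\frac73\operatorname{tr}\Phi$, and the denominator of $f$ is bounded below uniformly in $\zeta$.

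The numerator is a linear function of $\omega_t\otimes\omega_t'-\omega_t'\otimes\omega_t$. The generator of this antisymmetric tensor is $-\zeta(\mathcal N\otimes1+1\otimes\mathcal N)$ plus a term independent of $\zeta$. Use the Hermitian inner product in which the $\theta_S$ are orthonormal. On antisymmetric tensors, the operator $\mathcal N\otimes1+1\otimes\mathcal N$ is self-adjoint with spectrum in $[2,4L]$. The lower bound holds because the kernel of $\mathcal N$ is one-dimensional and all degrees are even.

Grönwall's inequality now gives $|f(\zeta)|\le c_0\,e^{-2t\operatorname{Re}\zeta}$ on the half-plane. The constant $c_0$ may depend on $L$, $t$ and the model, but not on $\zeta$.

Thus $e^{2t\zeta}f(\zeta)$ is bounded and holomorphic on the half-plane. By the Phragmén–Lindelöf principle, such a function is bounded by its supremum on the boundary line. That supremum is at most $2De^{-\kappa t}$, whatever the value of $c_0$. Setting $\zeta=0$ proves Eq. (III.3).

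**Part (d).** For $\omega\in\mathcal K^\circ$, Proposition 4 gives $\omega_s\in\mathcal K^\circ$ for every $s\ge0$. Apply (c) to the pair $\omega,\omega_s$. This shows that $\omega_t/\omega_t(1)$ converges to a limit $\omega^\infty$, with the bounds (III.3). By (c) again, the limit is the same for all $\omega\in\mathcal K^\circ$.

Eq. (II.3) then yields

$$
\Big|\frac{d}{dt}\ln\omega_t(1)+\beta^\infty\Big|\le\tfrac83\,e^{-\kappa t}\operatorname{tr}\Phi .
$$

Integration gives the bound on $\ln P_{\rm no}$. It also gives

$$
e^{\beta^\infty t}\omega_t=c(\omega)\,\omega^\infty+O(e^{-\kappa t}),\qquad c(\omega)\neq0,
$$

where the implied constant may depend on $L$ and $\omega$.

The set $\mathcal K^\circ$ is open and nonempty, so it spans all even functionals. By linearity, $e^{t(\mathcal L_0+\beta^\infty)}$ converges on even operators to a map of rank one, with error $O(e^{-\kappa t})$. Hence $-\beta^\infty$ is algebraically simple, and every other eigenvalue has real part at most $-\beta^\infty-\kappa$. ∎

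## References

[1] G. T. Landi, M. J. Kewming, M. T. Mitchison and P. P. Potts, PRX Quantum **5**, 020201 (2024).

[2] G. T. Landi, Phys. Rev. B **104**, 195408 (2021).

[3] M. Coppola, D. Karevski and G. T. Landi, *Conditional no-jump dynamics of non-interacting quantum chains*, arXiv:2311.05515.

[4] F. Albarelli and M. G. Genoni, *Efficient evaluation of fundamental sensitivity limits and full counting statistics for continuously monitored Gaussian quantum systems*, arXiv:2602.23304.

[5] K. Yamamoto and R. Hamazaki, *Anomalous waiting-time distributions in postselection-free quantum many-body dynamics under continuous monitoring*, arXiv:2604.00358.

[6] G. Salatino, A. Delmonte, Z. Li, R. Fazio and A. Biella, *Quantum jump correlations in long-range dissipative spin systems via cluster and cumulant expansions*, arXiv:2604.21513.

[7] P. B. Aretz and M. Salmhofer, *A rigorous Keldysh functional integral for fermions*, arXiv:2508.01787.

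[8] C. Zhao, I. Marvian and Y. Tong, *Efficient classical simulation of weakly interacting fermion dynamics*, arXiv:2608.19448.

[9] G. Facelli, H. Fawzi, O. Fawzi, C. Rouzé, S. Slezak and D. Stilck França, *Fast convergence of propagation algorithms for open quantum systems*, arXiv:2610.06769.

[10] G. González-García, A. V. Gorshkov, J. I. Cirac and R. Trivedi, *Dynamical complexity of non-Gaussian many-body systems with dissipation*, arXiv:2502.05658.

[11] S. Bravyi, *Lagrangian representation for fermionic linear optics*, arXiv:quant-ph/0404180.

[12] T. Prosen, New J. Phys. **10**, 043026 (2008).

[13] R. R. Joseph, L. E. C. Rosales-Zárate and P. D. Drummond, *Phase space methods for Majorana fermions*, arXiv:1709.01985.

[14] J. Borcea and P. Brändén, *The Lee–Yang and Pólya–Schur programs. II*, arXiv:0809.3087.

[15] B. Wong, S. Bravyi, D. Gosset and Y. Liu, *Lee–Yang tensors and Hamiltonian complexity*, arXiv:2602.03605.

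[16] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, *Lee–Yang theorem for fermions*, arXiv:2609.23942.

[17] D. Wei, *Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation*, arXiv:2609.26802.

[18] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).

[19] I. S. Jack, J. London Math. Soc. (2) **3**, 469 (1971).

[20] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).

[21] M. Nagumo, Proc. Phys.-Math. Soc. Japan **24**, 551 (1942).
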